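\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\cO{{\mathcal O}}
\newcommand\tX{\widetilde X}
\newcommand\ta{\widetilde\alpha}
\newcommand\fm{{\mathfrak m}}
\newcommand\fq{{\mathfrak q}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ques}{Question}

\begin{document}

\title[Monodromy and divisors of the Cartwright-Steger surface]
{On the monodromy and the N\'eron-Severi lattice of the Cartwright-Steger surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Key words: Albanese fibration, Arithmetic monodromy, Complex ball quotients\\
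{\it AMS 2020 Mathematics subject classification: Primary 14D05, 14J29, 14C22}}
\maketitle

\noindent{\bf Abstract} {\it We prove that the monodromy group of the genus~19 Albanese fibration of the Cartwright-Steger surface has finite index in $\Sp(38,\Z)$. We also determine the N\'eron-Severi and transcendental lattices of the surface over~$\Z$, and deduce the least canonical degree, the least Albanese degree and the least geometric genus of a curve on it.}

\section{Introduction}

The Cartwright-Steger surface $X=\Pi\backslash B^2_\C$, discovered in~\cite{CS}, is a smooth compact ball quotient with Euler number~3 and $p_g=q=1$. Cartwright, Koziarz and Yeung~\cite{CKY} proved that its Albanese map $\alpha:X\to T$ is a fibration of genus~19 with reduced fibers over the hexagonal elliptic curve, and they described the action of its automorphism group $\Sigma\cong\Z/3$. They also showed that the Picard number is~3, by exhibiting totally geodesic curves $E_1,E_2,C_1,C_2$ of which the first three form a basis of $\NS(X)\otimes\Q$.

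Much has been added since. Borisov and Yeung~\cite{BY} found equations for $X$ over~$\Q$, and Szab\'o~\cite{Sz} a formula for~$\alpha$. By work of Rito~\cite{Ri} and of Koziarz and Yeung~\cite{KY}, $\alpha$ is a Lefschetz fibration with three singular fibers. Keum~\cite{K} excluded certain curves of small degree, in particular those whose class is $\frac13K_X$. For the topology of $X$ and its real structure, see \cite{SS1}, \cite{SS2} and~\cite{AY2}.

Less has been proved about the monodromy of~$\alpha$. Stover~\cite{St} showed that the finite abelian \'etale covers of $X$ have irregularity~1. Akhmedov and Yeung~\cite{AY1} derived relations in the monodromy group from the action of~$\Sigma$, and showed that the vanishing cycles span the first rational homology of a fiber. Baykur, Stipsicz and Szab\'o~\cite{BSS} gave the explicit monodromy of a genus~19 Lefschetz fibration on a manifold topologically $s$-cobordant to~$X$. They expect this fibration to be~$\alpha$, but do not prove it, and we make no use of their model.

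Our purpose is to show that the homological monodromy of $\alpha$ is as large as possible up to finite index, and to describe the divisor classes of $X$ integrally. Let $F$ be a smooth fiber and let $\Gamma\subset\Sp(H_1(F,\Z))\cong\Sp(38,\Z)$ be the monodromy group. Let $M$ be the abelianization of $[\Pi,\Pi]$, which is a finite group by Stover's theorem.

\bigskip
\noindent{\bf Main Theorem}
{\it With this notation, the following hold.
\begin{itemize}
\item[(a)] The group $\Gamma$ has finite index in $\Sp(38,\Z)$. More precisely, the transvections along the vanishing cycles generate a group containing a principal congruence subgroup whose level is a power of~$|M|$.
\item[(b)] For a prime $p$, the group $\Gamma$ maps onto $\Sp(38,\F_p)$ if and only if $p$ does not divide~$|M|$. Both $2$ and $7$ divide~$|M|$.
\item[(c)] The classes $K_X$, $\frac13(E_1-C_1)$ and $\frac13(E_1-C_2)$ are integral and form an orthogonal $\Z$-basis of $\NS(X)\cong\langle9\rangle\oplus\langle-2\rangle\oplus\langle-2\rangle$. The transcendental lattice of $X$ is $\langle2\rangle\oplus\langle18\rangle$.
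\item[(d)] Every irreducible curve on $X$ has canonical degree divisible by~$9$, degree over $T$ divisible by~$12$, and geometric genus at least~$4$. The values $9$, $12$ and $4$ are all attained by~$E_2$.
\item[(e)] The Mordell-Weil group of the Jacobian of the generic fiber is $\Z\oplus\Z/2$.
\end{itemize}}
\bigskip

Parts (a) and (b) are Theorems~\ref{th:arith} and~\ref{th:level}, part (c) is Theorem~\ref{th:NS}, and parts (d) and (e) are Corollaries~\ref{co:curves} and~\ref{co:MW}. The curves $E_1,E_2,C_1$ turn out to span a subgroup of index~6 in $\NS(X)$, so the generation statement in the Main Theorem of~\cite{CKY} has to be read with rational coefficients. Part (a) has the following consequence, whose first assertion extends Stover's theorem from \'etale to arbitrary base changes.

\medskip
\noindent{\bf Corollary}
{\it For every finite cover $T'\to T$ by a smooth connected curve, ramified or not, a smooth model of $X\times_TT'$ has irregularity $g(T')$. For all but countably many $t\in T$, the Jacobian of $\alpha^{-1}(t)$ has endomorphism ring~$\Z$.}
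\medskip

The article is arranged as follows. Section~1 collects what we need from the literature. Several of those facts were found by computer, but no further machine computation is used. In Section~2 we detect divisibility by~3 in $\NS(X)$ at the fixed points of~$\Sigma$. Section~3 contains the main step towards~(a). The real structure of $X$ provides two vanishing cycles with intersection number zero, and we prove that they are independent in homology, because otherwise $\Pi$ could not have its known quotient of order~21. In Section~4 we prove Zariski density and conclude by the criterion of Singh and Venkataramana~\cite{SV}. The exact index of $\Gamma$ is not determined here.

\section{Basic facts}

\subsection{}\label{sec:aut}
Section numbers for~\cite{CKY} refer to its short arXiv version. We have $H_1(X,\Z)\cong\Z^2$, $K_X^2=9$, $e(X)=3$ and $b_2(X)=5$ by~\cite[\S1]{CKY}. In particular $H^*(X,\Z)$ is torsion free, and we identify a divisor with its class in $\NS(X)\subset H^2(X,\Z)$.

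Let $\omega=e^{2\pi i/3}$ and $L=\Z[\omega]$. By the Main Theorem of~\cite{CKY}, we can write $T=\C/L$ so that a generator $\sigma$ of $\Sigma$ acts on $T$ as multiplication by~$\omega$. The fixed points on $T$ are $p_0=0$ and $p_{\pm1}=\pm(2+\omega)/3$. On $X$, the automorphism $\sigma$ has three fixed points $O_1,O_2,O_3$ of type $\frac13(1,1)$ over~$p_0$, and three of type $\frac13(1,2)$ over each of~$p_{\pm1}$. We identify $L$ with $H_1(X,\Z)$.

By \cite{Ri} and~\cite{KY}, the fibers over $p_0,p_1,p_{-1}$ are smooth, and $\alpha$ has exactly three critical points. These are nondegenerate and lie in three distinct fibers, which $\sigma$ permutes cyclically. From now on $F=\alpha^{-1}(p_0)$. The next lemma is known, and has a short proof.

\begin{lemm}\label{le:trivial}
The group $\Sigma$ acts trivially on $H^2(X,\Z)$, and all fibers of $\alpha$ are irreducible.
\end{lemm}

\begin{proof}
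The trace of $\sigma$ is $-1$ on $H^1$ and on $H^3$. As there are nine fixed points, the Lefschetz formula gives trace~5 on $H^2$, which has rank~5. This proves the first claim. A component $D$ of a reducible fiber would have $D^2<0$, whereas $D^2=D\cdot\sigma(D)=0$ since $\sigma$ moves every singular fiber.
\end{proof}

\subsection{}\label{sec:curves}
The following data are taken from~\cite[\S\S2--5]{CKY}. The curves $E_1,E_2,C_1,C_2$ are irreducible, of geometric genus~4 and canonical degree~9. For $i=1,2$,
\begin{equation}\label{eq:numbers}
E_1^2=5,\quad C_i^2=-1,\quad E_1\cdot C_i=11,\quad 2K_X=E_1+E_2,\quad F=-E_1+5E_2 .
\end{equation}
The multiplicities at $(O_1,O_2,O_3)$ are $(3,1,2)$ for $E_1$, and $(0,1,2)$ for both $C_1$ and~$C_2$. None of these curves contains any of the six other fixed points, since those lie on no mirror. By the table in~\cite[\S2.6]{CKY}, $C_1$ and $C_2$ meet at $O_2$, at $O_3$, and at twelve other points where both are smooth. Distinct totally geodesic branches are transverse, so
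\begin{equation}\label{eq:17}
C_1\cdot C_2=1+4+12=17.
\end{equation}

The curve $E_1$ is $\Sigma$-invariant, being the image of a disc through the origin of~$B_\C^2$, on which ball $\Sigma$ lifts to a group of scalar maps. The curves $C_i$ are $\Sigma$-invariant because $C_i\cdot\sigma(C_i)=C_i^2<0$.

\subsection{}\label{sec:van}
Let $\tX=X\times_T\C$ and let $\ta:\tX\to\C$ be the projection. This is the universal abelian cover of~$X$. Its deck group is~$L$, and $H_1(\tX,\Z)=M$ is a module over the group ring $\Lambda=\Z[L]$. Let $S\subset\C$ be the set of critical values of~$\ta$, and identify $F$ with $\ta^{-1}(0)$.

Write $H=H_1(F,\Z)$, with intersection form $\langle\,,\rangle$. A path from $0$ to a point $s\in S$, avoiding $S$ otherwise, determines a vanishing class $\pm\delta\in H$. Let $\Delta$ be the set of all these classes. It is also the set of vanishing classes of~$\alpha$, so it is $\Gamma$-invariant. By Lemma~\ref{le:trivial} the vanishing cycles do not separate~$F$, so every $\delta\in\Delta$ is primitive.

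By Picard-Lefschetz theory, the monodromy group $\Gamma_0\subset\Gamma$ of $\ta$ is generated by the transvections
$$T_\delta(x)=x+\langle x,\delta\rangle\delta,\qquad\delta\in\Delta,$$
and the vanishing classes attached to a given $s$ form one $\Gamma_0$-orbit up to sign. Up to homotopy, $\tX$ is obtained by attaching discs to $F$ along vanishing cycles. Hence
\begin{equation}\label{eq:M}
M=H/\Z\Delta .
\end{equation}

The following is~\cite[Theorem~7.3]{AY1}. We indicate how it also follows from the theorem of Stover~\cite[Theorem~3]{St} that all finite abelian \'etale covers of $X$ have $b_1=2$.

\begin{lemm}\label{le:finite}
The group $M$ is finite.
\end{lemm}

\begin{proof}
The identity component of the Zariski closure of $\Gamma$ is semisimple~\cite[4.2.9]{De1}, and the monodromy acts on the quotient $M\otimes\Q$ of $H\otimes\Q$ through the abelian group~$L$. So a subgroup $L'\subset L$ of finite index acts trivially on $M\otimes\Q$. Put $X'=L'\backslash\tX$. Since $X'$ is projective, $H_2(X',\Q)\to H_2(\C/L',\Q)$ is onto. The five term exact sequence of $\tX\to X'$ then gives $b_1(X')=2+\dim M\otimes\Q$. Thus $M\otimes\Q=0$, and $M$ is finitely generated by~\eqref{eq:M}.
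\end{proof}

\subsection{}
We shall use Cartwright and Steger's description of $\Pi$ by congruences, see~\cite[\S1.6]{CKY} and~\cite[\S1]{BY}. Let $\bar\Gamma\subset\PU(2,1)$ be the lattice of~\cite[\S1.1]{CKY}. It is the projective unitary group over $\Z[\zeta_{12}]$ of a Hermitian matrix with real entries. Reduction modulo the unique primes above 2 and~3 gives surjections
$${\det}_2:\bar\Gamma\to\F_4^*,\qquad \rho_3:\bar\Gamma\to\PU(3,\F_9).$$
In the simple group $\PU(3,\F_9)$, the subgroups of order~21 are nonabelian and all conjugate. For one such subgroup $G_{21}$ we have $\Pi=\Pi_2\cap\Pi_3$, where $\Pi_2=\ker\det_2$ and $\Pi_3=\rho_3^{-1}(G_{21})$.

Part (b) of the next lemma is known from the equations of $X$, see \cite{BY} and~\cite{AY2}. We derive it from the group.

\begin{lemm}\label{le:seven}
\begin{itemize}
\item[(a)] The module $M$ has a quotient of order~$7$ on which $L$ acts by a character $\chi:L\to\F_7^*$ with $\chi(1)=\chi(\omega)=\chi(\omega^2)\in\{2,4\}$.
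\item[(b)] There is an antiholomorphic involution $c$ of $X$ which induces $z\mapsto\bar z$ on~$T$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) By simplicity $\rho_3(\Pi_2)=\PU(3,\F_9)$, and so $\rho_3(\Pi)=G_{21}$. Hence $[\Pi,\Pi]$ maps onto the commutator subgroup $\Z/7$ of~$G_{21}$. Conjugation on this subgroup gives a character $\chi$ of $\Pi$ of order~3, which extends to~$\Pi_3$. Since $\Pi$ is normal of index~3 in $\Pi_3$, we have $\Pi_3/\Pi=\Sigma$. Therefore $\chi$ is $\sigma$-invariant.

(b) Complex conjugation on the ball normalizes $\bar\Gamma$, $\Pi_2$ and $\ker\rho_3$. After composition with a suitable element of~$\bar\Gamma$, it also normalizes~$\Pi_3$. It then descends to an antiholomorphic automorphism $c$ of~$X$, and induces an automorphism of~$G_{21}$. Every automorphism of $G_{21}$ preserves the conjugation character $G_{21}\to\F_7^*$, so $c$ preserves~$\chi$.

Now $c$ normalizes $\Sigma$ and respects the types of its fixed points. So it fixes~$p_0$, and acts on $T$ by $z\mapsto u\bar z$ for a unit $u$ of~$L$. From $\chi(u)=\chi(1)$ we get $u\in\{1,\omega,\omega^2\}$. Composing with a power of~$\sigma$, we may assume that $u=1$. Then $c^2\in\Sigma$ acts trivially on~$T$, so $c^2=1$.
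\end{proof}

The group $W=L\rtimes\langle\sigma,c\rangle$ acts on $\tX$ and on~$\C$, and $\ta$ is equivariant. The involution $c$ fixes one of the three critical values of~$\alpha$, and its fixed locus in $T$ is $\R/\Z$. Hence there is a real number $\tau$ with $0<\tau<1$ such that
$$S=\{\lambda+\omega^k\tau:\lambda\in L,\ k=0,1,2\}.$$
In particular $W$ is transitive on~$S$, and $S\cap\R=\tau+\Z$.

\section{N\'eron-Severi lattice}

\subsection{}
A class in the equivariant cohomology $H^2_\Sigma(X,\Z)$ restricts at each fixed point to an element of $H^2(\Sigma,\Z)\cong\Z/3$, which we call its {\it weight} there. For the Chern class of an equivariant line bundle, the weight is the character by which $\Sigma$ acts on the fiber. The next lemma is an application of Borel's localization method.

\begin{lemm}\label{le:weights}
\begin{itemize}
\item[(a)] If all nine weights of $\xi\in H^2_\Sigma(X,\Z)$ vanish, then the image of $\xi$ in $H^2(X,\Z)$ is divisible by~$3$.
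\item[(b)] The class $K_X$ is not divisible by $3$ in $H^2(X,\Z)$.
\end{itemize}
\end{lemm}

\begin{proof}
Consider the spectral sequence
$$\mathcal E_2^{p,q}=H^p(\Sigma,H^q(X,\Z))\Longrightarrow H^{p+q}_\Sigma(X,\Z).$$
For $q$ even, $H^q(X,\Z)$ is torsion free with trivial action, so $\mathcal E_2^{p,q}=0$ for $p$ odd. For $q=1,3$, it is isomorphic to $\Z[\omega]$ as a $\Sigma$-module, so $\mathcal E_2^{p,q}=0$ for $p$ even. All nonzero terms have even total degree, and the sequence degenerates. The same holds for~$T$.

(a) Let $u$ generate $H^2(\Sigma,\Z)$. The class $u^2\xi$ restricts to zero on the fixed set~$X^\Sigma$. Since $H^6_\Sigma(X,X^\Sigma;\Z)=H^6(X/\Sigma,X^\Sigma;\Z)=0$, we have $u^2\xi=0$. On the other hand, the image of $u^2\xi$ in
$$\mathcal E_\infty^{4,2}=\mathcal E_2^{4,2}=H^2(X,\Z)/3H^2(X,\Z)$$
is the reduction of the image of~$\xi$.

(b) By degeneration, $H^2_\Sigma(X,\Z)\to H^2(X,\Z)$ is onto. Its kernel $N_X$ has graded pieces $\mathcal E_2^{2,0}$ and $\mathcal E_2^{1,1}$, so it has order~9. Define $N_T$ likewise. As $\alpha^*$ is an isomorphism on $H^0$ and $H^1$, we have $N_X=\alpha^*N_T$.

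The group $N_T$ contains $u$ and the class of $\cO_T(p_1-p_{-1})$. Up to sign, their weights at $(p_0,p_1,p_{-1})$ are $(1,1,1)$ and $(0,1,-1)$. So these two classes generate~$N_T$, and the three weights of any element of $N_T$ have sum zero.

Suppose that $K_X=3y$, and lift $y$ to $\xi\in H^2_\Sigma(X,\Z)$. The equivariant class of $K_X$, minus $3\xi$, is then $\alpha^*\beta$ for some $\beta\in N_T$. The weight of $K_X$ is nonzero at points of type $\frac13(1,1)$ and zero at points of type $\frac13(1,2)$. So $\beta$ has weights $(\pm1,0,0)$, a contradiction.
\end{proof}

\begin{theo}\label{th:NS}
The classes $A_i=\frac13(E_1-C_i)$, $i=1,2$, belong to $\NS(X)$, and $K_X,A_1,A_2$ is an orthogonal basis of $\NS(X)$ with squares $9,-2,-2$. In this basis,
$$E_1=K_X+A_1+A_2,\qquad E_2=K_X-A_1-A_2,\qquad F=4K_X-6A_1-6A_2,$$
$$C_1=K_X-2A_1+A_2,\qquad C_2=K_X+A_1-2A_2 .$$
The orthogonal complement of $\NS(X)$ in $H^2(X,\Z)$ is isomorphic to $\langle2\rangle\oplus\langle18\rangle$.
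\end{theo}

\begin{proof}
For an invariant curve $D$, the bundle $\cO_X(D)$ is naturally equivariant, with weight zero at fixed points outside~$D$. At $O_j$ the differential of $\sigma$ is a scalar, so the weight there depends only on the multiplicity of $D$ modulo~3. By \S\ref{sec:curves}, all weights of $\cO_X(E_1-C_i)$ vanish. So $A_i\in H^2(X,\Z)$ by Lemma~\ref{le:weights}(a), and $A_i\in\NS(X)$ since it has type $(1,1)$.

From \eqref{eq:numbers} and~\eqref{eq:17} we get $K_X\cdot A_i=0$ and
$$A_i^2=\tfrac19(5-22-1)=-2,\qquad A_1\cdot A_2=\tfrac19(5-22+17)=0 .$$
Also $E_1\cdot K_X=9$ and $E_1\cdot A_i=-2$. This gives the expression for~$E_1$, and the other expressions follow from it and~\eqref{eq:numbers}.

Let $N$ be the span of $K_X,A_1,A_2$. Then $\NS(X)/N$ is a subgroup of $N^\vee/N\cong\Z/9\oplus(\Z/2)^2$. If it were nonzero, it would have an element of prime order, and $\NS(X)$ would contain one of
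$$\tfrac13K_X,\qquad\tfrac12A_1,\qquad\tfrac12A_2,\qquad\tfrac12(A_1+A_2).$$
Lemma~\ref{le:weights}(b) excludes the first. The next two have square~$-\frac12$. The last has square $-1$ and is orthogonal to~$K_X$, contrary to Wu's formula $x^2\equiv K_X\cdot x\pmod 2$. Hence $\NS(X)=N$.

The lattice $N^\perp$ is positive definite of rank~2, and it is even by Wu's formula. As $H^2(X,\Z)$ is unimodular, the discriminant bilinear form of $N^\perp$ is the negative of that of~$N$. So $N^\perp$ has determinant~36, and the 3-part of its discriminant group is cyclic of order~9, with a generator of square $-\frac19$ modulo~$\Z$. The reduced even positive Gram matrices of determinant~36 are
$$\begin{pmatrix}2&0\\0&18\end{pmatrix},\qquad\begin{pmatrix}4&2\\2&10\end{pmatrix},\qquad\begin{pmatrix}6&0\\0&6\end{pmatrix}.$$
For the third, the 3-part is not cyclic. The second is $\langle4\rangle\oplus\langle9\rangle$ over the 3-adic integers, and is excluded because $-1$ is not a square modulo~9. This leaves the first.
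\end{proof}

\subsection{}
By Theorem~\ref{th:NS}, a class $D=nK_X+a_1A_1+a_2A_2$ satisfies
\begin{equation}\label{eq:deg}
K_X\cdot D=9n,\qquad F\cdot D=12(3n+a_1+a_2).
\end{equation}

\begin{coro}\label{co:curves}
Let $D\subset X$ be an irreducible curve of geometric genus~$g$. Then $9$ divides $K_X\cdot D$, $12$ divides $F\cdot D$, and $g\geqslant4$. If $g=4$, then $D$ is totally geodesic. For $D=E_2$ the three numbers are $9$, $12$ and~$4$.
\end{coro}

\begin{proof}
The assertions on degrees follow from~\eqref{eq:deg}. For the genus we use the classical curvature inequality. Let $\nu$ be the normalization of~$D$, and let $\mathcal T\subset\nu^*T_X$ be the line subbundle containing the image of~$d\nu$. The ball has constant holomorphic sectional curvature, and curvature decreases in subbundles. Hence
$$2-2g\leqslant\deg\mathcal T\leqslant-\tfrac23K_X\cdot D,$$
with equality on the right only if $D$ is totally geodesic. Finally $K_X\cdot D\geqslant9$, as $K_X$ is ample.
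\end{proof}

\begin{coro}\label{co:MW}
The Jacobian of the generic fiber $X_\eta$ of $\alpha$ has Mordell-Weil group $\Z\oplus\Z/2$ over $\C(T)$.
\end{coro}

\begin{proof}
By Tsen's theorem, this group is the degree zero part of $\Pic(X_\eta)$. All fibers are reduced and irreducible, and $\Pic^0(X)=\alpha^*\Pic^0(T)$, so $\Pic(X_\eta)=\NS(X)/\Z F$. By~\eqref{eq:deg}, the orthogonal complement of $F$ in $\NS(X)$ has the basis $\frac12F=2K_X-3A_1-3A_2$, $K_X-A_1-2A_2$.
\end{proof}

\begin{coro}\label{co:two}
The group of coinvariants $M_L$ has order~$2$.
\end{coro}

\begin{proof}
The five term exact sequence of $\tX\to X$ identifies $M_L$ with the cokernel of $\alpha_*:H_2(X,\Z)\to H_2(T,\Z)=\Z$. This map is $x\mapsto x\cdot F$. Its image is $2\Z$, since $\frac12F$ is primitive in the unimodular lattice $H^2(X,\Z)$.
\end{proof}

\section{Two orthogonal vanishing cycles}

\subsection{}
We first show that the quotient of order~7 of $M$ restricts the intersection numbers of cycles in~$\tX$. Write $[\lambda]$ for the element of $\Lambda$ given by $\lambda\in L$. The equivariant intersection form on $H_2(\tX,\Z)$ is
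$$h(x,y)=\sum_{\lambda\in L}\bigl(x\cdot[\lambda]y\bigr)\,[\lambda]\in\Lambda .$$
Extend $\chi$ to a ring homomorphism $\Lambda\to\F_7$, and let $\fm$ be its kernel.

\begin{prop}\label{pr:gram}
For any $z_0,z_1,z_2\in H_2(\tX,\Z)$, the determinant of the matrix $\bigl(h(z_j,z_k)\bigr)$ lies in~$\fm$.
\end{prop}

\begin{proof}
Suppose not. The ring $R=\Lambda_\fm$ is regular local of dimension~3. Lift a triangulation of $X$ to~$\tX$. The resulting chain complex is finite and free over~$\Lambda$. Its localization at $\fm$ is homotopy equivalent to a minimal complex $P$ of free $R$-modules, in which $P_i$ has rank $\dim H_i(X,\Lambda/\fm)$. Since $\chi$ is nontrivial, $P_0=0$, and $P_4=0$ by Poincar\'e duality. The Euler characteristic of $P$ is $e(X)=3$.

Regard $R^3$ as a complex concentrated in degree~2. The cycles $z_j$ define a chain map $R^3\to P$. Representing the $z_k$ by cycles in the dual cell decomposition, we see that the functions $h(\,\cdot\,,z_k)$ come from a chain map $P\to R^3$. By assumption, the composite $R^3\to R^3$ is invertible. Hence $P=R^3\oplus P'$, where
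$$P':\qquad 0\longrightarrow P'_3\longrightarrow P'_2\longrightarrow P'_1\longrightarrow0$$
is a complex of free modules of Euler characteristic zero. By Lemmas~\ref{le:finite} and~\ref{le:seven}(a), $H_1(P')=M_\fm$ is finite and nonzero.

We claim that all homology modules of $P'$ have finite length. Let $\fq$ be a nonmaximal prime of $\Lambda$ not containing the augmentation ideal, and let $\kappa(\fq)$ be its residue field. Both $H_0(\tX,\Z)=\Z$ and the finite module $M$ vanish after localization at~$\fq$. So $H_1(X,\kappa(\fq))=0$. The set of such primes is stable under the involution $[\lambda]\mapsto[-\lambda]$, so Poincar\'e duality gives $H_3(X,\kappa(\fq))=0$ as well. This applies to every prime $\fq\subsetneq\fm$. For such a prime, $P'\otimes\kappa(\fq)$ has no homology in degrees 1 and~3, and none in degree~2 because its Euler characteristic is zero. By Nakayama's lemma $P'_\fq$ is exact, which proves the claim.

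We finish as in the acyclicity lemma of Peskine and Szpiro~\cite{PS}. By the Auslander-Buchsbaum formula, a finitely generated $R$-module of projective dimension at most~2 has no nonzero submodule of finite length. Applied to $P'_3$, this gives $H_3(P')=0$. Applied next to $P'_2/P'_3$, it gives $H_2(P')=0$. But then $H_1(P')$ itself has projective dimension at most~2, so it vanishes. This is a contradiction.
\end{proof}

\subsection{}
Let $\delta_+$ and $\delta_-$ in $H$ be the vanishing classes of the real segments joining $0$ to $\tau$ and to $\tau-1$. These two cycles, and the action of $c$ on them, were considered in~\cite[\S3]{AY1}.

\begin{lemm}\label{le:orth}
We have $\langle\delta_+,\delta_-\rangle=0$.
\end{lemm}

\begin{proof}
The critical point over $\tau$ is fixed by~$c$. Near it there are holomorphic coordinates $x,y$ in which $c$ is complex conjugation and $\ta-\tau=\pm x^2\pm y^2$. The thimbles over the real segments on the two sides of $\tau$ are pieces of real planes. These planes are $\R^2$ and $i\R^2$ if the signs agree, and $\R\oplus i\R$ and $i\R\oplus\R$ if they differ. In either case $c$ acts on both planes with the same determinant $\varepsilon=\pm1$.

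Translation by $-1$ commutes with~$c$, so the same $\varepsilon$ occurs over $\tau-1$. Transport of homology along the interval $(\tau-1,\tau)$ commutes with~$c$. Hence $c_*\delta_+=\varepsilon\delta_+$ and $c_*\delta_-=\varepsilon\delta_-$. As $c$ reverses the orientation of~$F$,
$$\langle\delta_+,\delta_-\rangle=-\langle c_*\delta_+,c_*\delta_-\rangle=-\langle\delta_+,\delta_-\rangle .$$
\end{proof}

\begin{prop}\label{pr:indep}
The classes $\delta_+$ and $\delta_-$ are linearly independent.
\end{prop}

\begin{proof}
Suppose not. Both classes are primitive, so we can orient the corresponding thimbles $D_+$ and $D_-$ in such a way that $\partial D_+-\partial D_-$ bounds a 2-chain $Q$ in~$F$. Then $z_0=D_+-D_--Q$ is a cycle in $\tX$ lying over the segment $I=[\tau-1,\tau]$. Over each endpoint of $I$ it contains only the critical point. Put $z_k=\sigma^kz_0$, which lies over $\omega^kI$. We compute the matrix $\bigl(h(z_j,z_k)\bigr)$.

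First, $z_0\cdot z_0=-2$. To see this, bend $I$ slightly into a circular arc with the same endpoints, and move $D_\pm$ and $Q$ along with it. The new cycle meets $z_0$ only at the two critical points. In suitable Morse coordinates at each of them, the two cycles are the planes $\R^2$ and $e^{i\theta}\R^2$ for a small $\theta\ne0$, oriented by continuity. These planes have intersection number~$-1$.

Next, $I$ meets $I+\lambda$ only for $\lambda=0,\pm1$. The cycles $z_0$ and $[1]z_0$ meet only at the critical point over~$\tau$, where they are the two transverse planes in the proof of Lemma~\ref{le:orth}. So $\eta=z_0\cdot[1]z_0$ equals $\pm1$. Applying $\sigma^k$, we obtain
$$h(z_k,z_k)=-2+\eta\bigl([\omega^k]+[-\omega^k]\bigr).$$

Finally, $I$ meets $\omega I+\lambda$ only for $\lambda=0$. Indeed, suppose that $x=\omega y+m+n\omega$ with $x,y\in I$ and $m,n\in\Z$. Then $x=m$ and $y=-n$, and the only integer in $I$ is~$0$. By $\sigma$-invariance and symmetry of intersection numbers, it follows that
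$$h(z_j,z_k)=a\quad\text{for all } j\ne k,\qquad\text{where } a=z_0\cdot z_1\in\Z .$$

The intersection number of the images of $z_j$ and $z_k$ in $X$ is the sum of the coefficients of $h(z_j,z_k)$. By Lemma~\ref{le:trivial}, the images of $z_0$ and $z_1$ are homologous. Therefore $a=-2+2\eta$.

By Lemma~\ref{le:seven}(a), $\chi([\omega^k]+[-\omega^k])=2+4=-1$ in~$\F_7$. So modulo $\fm$ our matrix has all diagonal entries equal to $d=-2-\eta$, and all other entries equal to~$a$. Its determinant modulo $\fm$ is
$$(d-a)^2(d+2a)=27(\eta-2)\in\{-27,-81\}.$$
Neither value is divisible by~7, contrary to Proposition~\ref{pr:gram}.
\end{proof}

\section{Monodromy of the Albanese fibration}

\subsection{}
For a Lefschetz pencil of hyperplane sections, irreducibility of the monodromy comes from the conjugacy of the vanishing cycles. Here we use instead the symmetry group $W$ and the fact that the genus is prime.

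\begin{prop}\label{pr:irred}
Let $k=\Q$, or $k=\F_p$ with $p$ not dividing~$|M|$. Then $\Gamma_0$ acts irreducibly on $V=H\otimes k$.
\end{prop}

\begin{proof}
By~\eqref{eq:M}, the vanishing classes span~$V$, and each is nonzero in $V$ because it is primitive. Call $s,s'\in S$ {\it linked} if there are paths from some regular value to $s$ and to $s'$ whose vanishing classes have nonzero intersection number in~$k$. By prolonging both paths, we can always take the regular value to be~$0$. This defines a $W$-invariant graph on~$S$. Its connected components $S_i$ are permuted transitively by~$W$.

Let $V_i\ne0$ be the span of the vanishing classes attached to the points of~$S_i$. The $V_i$ are mutually orthogonal and span the symplectic space~$V$. Hence they are symplectic subspaces, and their sum is direct. The dimension of $V_i$ does not depend on the base point, so by transitivity it does not depend on~$i$. Since $\dim V=38$, the number of components is 1 or~19.

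Suppose that it is~19. The number of orbits of $L$ on the components divides both 19 and $[W:L]=6$, so $L$ is transitive. The kernel $J$ of this action of $L$ has index~19 in $L$ and is normal in~$W$. Thus $J$ is an ideal of $\Z[\omega]$, stable under conjugation, with quotient~$\F_{19}$. Conjugation must act trivially on this prime field, so $\omega-\omega^2\in J$. This is impossible because $(\omega-\omega^2)^2=-3$. So the graph is connected.

Now let $U\ne0$ be a $\Gamma_0$-invariant subspace. By the formula for~$T_\delta$, it contains every $\delta\in\Delta$ which is not orthogonal to~$U$. There is such a~$\delta$, so $U$ contains all the vanishing classes attached to some $s\in S$. It then contains all those attached to any point linked to~$s$. By connectedness, $U=V$.
\end{proof}

\begin{coro}\label{co:dense}
The group $\Gamma_0$ is Zariski dense in $\Sp(H\otimes\Q)$.
\end{coro}

\begin{proof}
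The Lie algebra of the Zariski closure contains the operators $T_\delta-1$, which act irreducibly by Proposition~\ref{pr:irred}. By~\cite[Lemme~5.11]{De3}, in characteristic zero an irreducible subalgebra of $\mathfrak{sp}(V)$ generated by operators of the form $x\mapsto\langle x,\delta\rangle\delta$ is all of $\mathfrak{sp}(V)$.
\end{proof}

\subsection{}
We use the following criterion of Singh and Venkataramana~\cite[Theorem~1.2]{SV}. {\it Let a Zariski dense subgroup of $\Sp(2n,\Z)$ contain three transvections whose directions span a three-dimensional rational subspace $U$ on which the form is not identically zero. If the group generated by their restrictions to $U$ contains a nontrivial element of the unipotent radical of the isometry group of~$U$, then the subgroup has finite index.} That two orthogonal independent directions suffice for this criterion was observed by Bajpai, Dona and Nitsche~\cite{BDN}. We include the verification.

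\begin{theo}\label{th:arith}
The groups $\Gamma_0$ and $\Gamma$ have finite index in $\Sp(38,\Z)$.
\end{theo}

\begin{proof}
By Corollary~\ref{co:dense}, the orbit $\Gamma_0\delta_+$ is Zariski dense in $H\otimes\Q$. So there is $\delta\in\Delta$ for which $a=\langle\delta,\delta_+\rangle$ and $b=\langle\delta,\delta_-\rangle$ are both nonzero. By Lemma~\ref{le:orth} and Proposition~\ref{pr:indep}, $\delta_+$ and $\delta_-$ span an isotropic plane, which cannot contain~$\delta$. Hence the span $U$ of $\delta_+,\delta_-,\delta$ has dimension~3, and the radical of the form on $U$ is spanned by $v=b\delta_+-a\delta_-$.

The element $T_{\delta_+}^{\,b^2}T_{\delta_-}^{-a^2}$ fixes $\delta_+$ and $\delta_-$, and sends $\delta$ to $\delta+abv$. It is trivial on $\Q v$ and on $U/\Q v$, but not on~$U$. So it is a nontrivial element of the unipotent radical, and the criterion applies to~$\Gamma_0$.
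\end{proof}

\begin{theo}\label{th:level}
\begin{itemize}
\item[(a)] If $p$ does not divide $|M|$, then $\Gamma_0$ is dense in the $p$-adic group $\Sp(38,\Z_p)$.
\item[(b)] If $p$ divides $|M|$, then $\Gamma$ acts reducibly on $H/pH$. This is the case for $p=2$ and $p=7$.
\item[(c)] The group $\Gamma_0$ contains the principal congruence subgroup of level $|M|^n$ for some~$n$.
\end{itemize}
\end{theo}

\begin{proof}
(a) The prime $p$ is odd by Corollary~\ref{co:two}. By McLaughlin's theorem~\cite{Mc}, for odd $p$ an irreducible subgroup of $\Sp(2n,\F_p)$ generated by transvections is the whole group. So $\Gamma_0$ maps onto $\Sp(38,\F_p)$ by Proposition~\ref{pr:irred}. In particular, every nonzero vector of $H/pH$ is the reduction of some $\delta\in\Delta$, and so the operators $T_\delta-1$ span $\mathfrak{sp}(38,\F_p)$. For each $j\geqslant1$, the elements $T_\delta^{p^j}=1+p^j(T_\delta-1)$ therefore generate the kernel of $\Sp(38,\Z/p^{j+1})\to\Sp(38,\Z/p^j)$. Density follows by induction on~$j$.

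(b) The image of $\Z\Delta$ in $H/pH$ is $\Gamma$-invariant and nonzero, and the quotient by it is $M/pM\ne0$. For $p=2$ and $p=7$, see Corollary~\ref{co:two} and Lemma~\ref{le:seven}(a).

(c) Every subgroup of finite index in $\Sp(38,\Z)$ is a congruence subgroup~\cite{BMS}. So $\Gamma_0$ is the intersection of $\Sp(38,\Z)$ with the closure of $\Gamma_0$ in $\prod_p\Sp(38,\Z_p)$, and this closure is open. The closure of each cyclic group $\langle T_\delta\rangle$ is $1+\widehat\Z(T_\delta-1)$, which is the product of its projections to the factors. Hence the closure of $\Gamma_0$ is also the product of its projections. Now apply~(a).
\end{proof}

\begin{proof}[Proof of the Corollary in the Introduction]
Let $Y$ be a smooth model of $X\times_TT'$. The monodromy group $\Gamma'$ of $Y\to T'$ has finite index in~$\Gamma$, hence in $\Sp(38,\Z)$. So $H^1(F,\Q)^{\Gamma'}=0$, and the Leray spectral sequence gives $b_1(Y)=b_1(T')$.

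For $t$ outside a countable set, the Mumford-Tate group of $H^1(\alpha^{-1}(t),\Q)$ contains a subgroup of finite index of the monodromy group~\cite[Proposition~7.5]{De2}. It therefore contains the whole symplectic group. An endomorphism of the Jacobian commutes with it, and so is an integer.
\end{proof}

\subsection{}
The quotients of $M$ of orders 2 and 7 give $\Gamma$-invariant hyperplanes in $H/2H$ and $H/7H$. So the index of $\Gamma$ is a multiple of $(2^{38}-1)(7^{38}-1)/6$. By Theorem~\ref{th:level}, only the primes dividing $|M|$ enter into the congruence conditions which define~$\Gamma$. We have not computed $|M|$, and we leave the following open.

\begin{ques}
Are $2$ and $7$ the only primes dividing~$|M|$, and what is the exact index of $\Gamma$ in $\Sp(38,\Z)$?
\end{ques}

\begin{thebibliography}{CKY}

\bibitem[AY1]{AY1} Akhmedov, A., Yeung, S.-K., A monodromy relation for the Cartwright-Steger fibration, arXiv 2610.01467.

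\bibitem[AY2]{AY2} Akhmedov, A., Yeung, S.-K., The real Albanese map and smooth topology of the Cartwright-Steger quotient, arXiv 2610.04460.

\bibitem[BDN]{BDN} Bajpai, J., Dona, D., Nitsche, M., Arithmetic monodromy in $\Sp(2n)$, arXiv 2209.07402.

\bibitem[BMS]{BMS} Bass, H., Milnor, J., Serre, J.-P., Solution of the congruence subgroup problem for ${\rm SL}_n$ $(n\geqslant3)$ and $\Sp_{2n}$ $(n\geqslant2)$, Inst. Hautes \'Etudes Sci. Publ. Math. 33 (1967), 59--137.

\bibitem[BSS]{BSS} Baykur, R. \.I., Stipsicz, A. I., Szab\'o, Z., Small Lefschetz fibrations on the BMY line, arXiv 2610.02261.

\bibitem[BY]{BY} Borisov, L. A., Yeung, S.-K., Explicit equations of the Cartwright-Steger surface, \'Epijournal G\'eom. Alg\'ebrique 4 (2020), Article 10.

\bibitem[CKY]{CKY} Cartwright, D. I., Koziarz, V., Yeung, S.-K., On the Cartwright-Steger surface, J. Algebraic Geom. 26 (2017), 655--689; arXiv 1412.4137.

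\bibitem[CS]{CS} Cartwright, D. I., Steger, T., Enumeration of the 50 fake projective planes, C. R. Math. Acad. Sci. Paris 348 (2010), 11--13.

\bibitem[De1]{De1} Deligne, P., Th\'eorie de Hodge II, Inst. Hautes \'Etudes Sci. Publ. Math. 40 (1971), 5--57.

\bibitem[De2]{De2} Deligne, P., La conjecture de Weil pour les surfaces K3, Invent. Math. 15 (1972), 206--226.

\bibitem[De3]{De3} Deligne, P., La conjecture de Weil I, Inst. Hautes \'Etudes Sci. Publ. Math. 43 (1974), 273--307.

\bibitem[K]{K} Keum, J., The bicanonical map of the Cartwright-Steger surface, arXiv 1801.00733.

\bibitem[KY]{KY} Koziarz, V., Yeung, S.-K., Stability of the Albanese fibration on the Cartwright-Steger surface, arXiv 2001.02141.

\bibitem[Mc]{Mc} McLaughlin, J., Some groups generated by transvections, Arch. Math. 18 (1967), 364--368.

\bibitem[PS]{PS} Peskine, C., Szpiro, L., Dimension projective finie et cohomologie locale, Inst. Hautes \'Etudes Sci. Publ. Math. 42 (1973), 47--119.

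\bibitem[Ri]{Ri} Rito, C., Surfaces with canonical map of maximum degree, J. Algebraic Geom. 31 (2022); arXiv 1903.03017.

\bibitem[SV]{SV} Singh, S., Venkataramana, T. N., Arithmeticity of certain symplectic hypergeometric groups, Duke Math. J. 163 (2014), 591--617.

\bibitem[SS1]{SS1} Stipsicz, A. I., Szab\'o, Z., The real quotient of the Cartwright-Steger surface, arXiv 2609.09207.

\bibitem[SS2]{SS2} Stipsicz, A. I., Szab\'o, Z., Braid monodromy and the Cartwright-Steger surface, arXiv 2611.19620.

\bibitem[St]{St} Stover, M., On general type surfaces with $q=1$ and $c_2=3p_g$, Manuscripta Math. 159 (2019); arXiv 1706.01992.

\bibitem[Sz]{Sz} Szab\'o, Z., A polynomial formula for the Albanese map of the Cartwright-Steger surface, arXiv 2609.23124.

\end{thebibliography}
\end{document}
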